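\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\done}{\begin{flushright}$\Box$\end{flushright}}

\begin{document}
\title[Fabry's Gap Theorem for the Schur Continued Fraction]
{On Fabry's Gap Theorem for the Schur Continued Fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be the function represented in the unit disc by the Schur continued
fraction with parameters (Verblunsky coefficients) $\alpha_0,\alpha_1,\dots$,
and suppose that $\alpha_n=0$ outside a set $\Lambda$. It is shown that if
$\Lambda$ has density zero, then either $\alpha_n\to0$ exponentially or the
unit circle is a natural boundary of $f$. Thus if the associated measure has
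an analytic weight on one arc, it has a positive analytic weight on the whole
circle. It is also shown that this fails for every set $\Lambda$ of positive
upper density.

The gap theorem is further extended to Jacobi matrices. If a bounded
perturbation of the free Jacobi matrix is supported on a set of density zero,
then either it decays exponentially or the Weyl function cannot be continued
through any point of $[-2,2]$.
\end{abstract}

\maketitle

\section{Introduction}

The Schur continued fraction with parameters $\alpha_0,\alpha_1,\dots$ in the
open unit disc $\D$ is
\[
f(z)=\alpha_0+\cfrac{(1-|\alpha_0|^2)z}{\bar\alpha_0z+
\cfrac{1}{\alpha_1+\cfrac{(1-|\alpha_1|^2)z}{\bar\alpha_1z+\ddots}}}.
\]
This means that $f=f_0$, where $\{f_n\}$ is the unique sequence of holomorphic
maps $\D\to\D$ satisfying
\begin{equation}\label{E:schur}
f_n=\frac{\alpha_n+zf_{n+1}}{1+\bar\alpha_nzf_{n+1}}.
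\end{equation}
The construction is due to Schur \cite{Sch}, who showed that the first $n$
Taylor coefficients of $f$ depend only on the first $n$ parameters. By a
theorem of Geronimus (see \cite{Sim}), the $\alpha_n$ are also the recurrence
coefficients of the polynomials orthogonal with respect to the probability
measure $\mu$ defined by
\begin{equation}\label{E:cara}
\frac{1+zf(z)}{1-zf(z)}=\int\frac{e^{it}+z}{e^{it}-z}\,d\mu(t).
\end{equation}

Fabry's gap theorem \cite{Fab} says that a power series whose nonzero
coefficients occupy a set of density zero cannot be continued beyond its
circle of convergence. P\'olya \cite{Pol} and Erd\H{o}s \cite{Erd} showed that
no other sets have this property. To first order in the parameters, $f$ is
the series $\sum\alpha_nz^n$, and one may ask whether these theorems hold for
the continued fraction itself. The corresponding question for the fractions
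$K(a_nz^{d_n}/1)$ with $d_n\to\infty$ is Leighton's conjecture. It was studied
by Scott and Wall \cite{SW} and proved for nondecreasing $d_n$ by Gonchar
\cite{Gon}.

For the Schur fraction the answer is known at two extremes. If
$\limsup|\alpha_n|^{1/n}=1/R$ with $1<R<\infty$, then the nonlinear terms
converge in a larger region than the linear ones, and the singularities on
$|z|=R$ can be read off from $\sum\alpha_nz^n$ (see \cite[Chapter 7]{Sim} and
\cite{Sim2}). This argument is not available when $R=1$.

At the other extreme, sparse parameters which are large enough make $\mu$
singular with full support, and this forces a natural boundary. It happens
when the gaps tend to infinity and $\alpha_n\not\to0$ (\cite{Rem},
\cite{BRZ}), and when the gaps grow very rapidly and
$\sum|\alpha_n|^2=\infty$ (\cite{Pea}, \cite{KLS}, \cite[Chapter 12]{Sim}).
Breuer and Simon \cite{BS} have developed the analogy between these results
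and the classical gap theorems. However, $\mu$ is never singular when
$\sum|\alpha_n|^2<\infty$. Moreover, examples of Molchanov and Remling (see
\cite[Section 4]{BS}) show that sparse perturbations which do not decay at all
can preserve absolutely continuous spectrum.

As far as we know the general case has been open, although we have not seen
it recorded as a formal conjecture. We settle it here under a hypothesis
weaker than density zero.

\medskip
\noindent\textbf{Definition:} A bounded sequence $\{\gamma_n\}$ has
\emph{Fabry gaps} if there are $\delta>0$ and integers $n_j\to\infty$ such
that
\begin{equation}\label{E:gaps}
|\gamma_{n_j}|^{1/n_j}\to1,\qquad
\#\{k:|k-n_j|\le\delta n_j,\ \gamma_k\ne0\}=o(n_j).
\end{equation}
In particular this holds if $\limsup|\gamma_n|^{1/n}=1$ and
$\{n:\gamma_n\ne0\}$ has density zero.

\begin{theorem}\label{T:1}
If $\{\alpha_n\}$ has Fabry gaps, then $f$ has no meromorphic continuation to
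a neighbourhood of any point of the unit circle.
\end{theorem}

The following example lies between the two extremes described above.

\begin{corollary}\label{C:ex}
Let $\alpha_n=e^{-\sqrt n}$ if $n$ is prime and $\alpha_n=0$ otherwise. Then
$\mu$ is absolutely continuous, and its weight is positive, infinitely
differentiable, and analytic on no arc.
\end{corollary}

The converse theorem of P\'olya and Erd\H{o}s also carries over.

\begin{theorem}\label{T:2}
Let $\Lambda$ be a set of nonnegative integers of positive upper density. Then
there are parameters $\alpha_n$, vanishing outside $\Lambda$ and with
$\limsup|\alpha_n|=1/2$, for which $f$ continues holomorphically to a
neighbourhood of $1$ and $f(1)=0$.
\end{theorem}

We say that $\mu$ is \emph{analytic} on an open arc if it is absolutely
continuous there with a real-analytic weight. The two theorems give the
following characterization.

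\begin{corollary}\label{C:char}
A set $\Lambda$ of nonnegative integers has density zero if and only if every
$\mu$ whose parameters vanish outside $\Lambda$, and which is analytic on some
arc, is analytic with positive weight on the whole circle.
\end{corollary}

We also consider Jacobi continued fractions. Let $a_n>0$ and
$b_n\in\mathbb R$ be bounded sequences, let $J$ be the Jacobi matrix with
diagonal entries $b_1,b_2,\dots$ and off-diagonal entries $a_1,a_2,\dots$, and
let
\[
m(x)=\langle\delta_1,(J-x)^{-1}\delta_1\rangle
=\cfrac{1}{b_1-x-\cfrac{a_1^2}{b_2-x-\ddots}}
\]
be its Weyl function. Discrete Schr\"odinger operators are the case $a_n=1$.

\begin{theorem}\label{T:3}
If $\{|a_n-1|+|b_n|\}$ has Fabry gaps, then $m$ has no meromorphic
continuation from the upper half-plane to a neighbourhood of any point of
$[-2,2]$.
\end{theorem}

Theorems \ref{T:1} and \ref{T:3} follow from a single statement about the
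recurrence
\begin{equation}\label{E:ric}
y_n=\gamma_n+z(1-\beta_ny_n)y_{n+1},\qquad n\ge0,
\end{equation}
which is \eqref{E:schur} when $\gamma_n=\alpha_n$ and $\beta_n=\bar\alpha_n$.

\begin{proposition}\label{P:1}
Let $\{\gamma_n\}$ and $\{\beta_n\}$ be bounded complex sequences. Let
$|\zeta|=1$, $0<\theta<\pi$ and $1<\rho_1<\rho_2<\rho_3$. Put
$\Sigma=\{z\ne0:|\arg(z/\zeta)|<\theta\}$ and
\begin{align*}
U_+&=\{|z|<1/\rho_3\}\cup\{z\in\Sigma:|z|<\rho_2\},\\
U_-&=\{|z|>\rho_3\}\cup\{z\in\Sigma:|z|>\rho_1\}.
\end{align*}
Suppose that \eqref{E:ric} has a solution $\{f_n\}$ holomorphic in $U_+$ and a
solution $\{p_n\}$ holomorphic in $U_-$, with $f_n$ and $zp_n$ uniformly
bounded. Suppose also that $|f_n-p_n|\le Cq^n$ in $U_+\cap U_-$, for some $C$
and some $q\in(0,1)$. Then $\{\gamma_n\}$ does not have Fabry gaps.
\end{proposition}

Remark: The matching of $f_n$ with $p_n$ is a nonlinear version of the way
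Agmon \cite{Agm} and Breuer and Simon \cite{BS} match the tail of a series with
its reversed partial sum. The use of Lemma \ref{L:turan} on a smoothed block
of coefficients comes from Tur\'an's proof of Fabry's theorem \cite{Tur}, and
rescaled limits were used for that theorem by Eremenko \cite{Ere}. The new
difficulty is that, near a coefficient of size $e^{-H}$, the linear
approximation has relative accuracy only $e^{-cH}$. So Tur\'an's method has to
be applied on the scale $H$ instead of the scale $n$, and a place must be
found where the coefficients are both small and sparse on that scale.

\section{A Gap Theorem for the Recurrence}

We use the two-constants theorem in the following form. Let $G$ be a domain,
$\Delta\subset G$ a closed disc and $E\subset G$ a compact set. There is
$\kappa\in(0,1]$ such that if $g$ is holomorphic in $G$, $|g|\le1$ in $G$ and
$|g|\le\tau$ on $\Delta$, then $|g|\le\tau^\kappa$ on $E$. We also need
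Tur\'an's lemma.

\begin{lemma}[see \cite{Naz}]\label{L:turan}
For every arc $I$ of the unit circle there is $C_I>1$ with the following
property. If $Y$ is a Laurent polynomial with at most $\nu$ nonzero terms,
then every coefficient of $Y$ has modulus at most $C_I^{\nu}\sup_I|Y|$.
\end{lemma}

Fix $0<r<1/2$, $0<\omega<\pi/4$ and $B\ge1$. In the Riemann sphere let
\begin{align*}
\Omega&=\{|z|<2r\}\cup\{|z|>1/(2r)\}\cup\{|\arg z|<2\omega\},\\
\Omega_0&=\{|z|\le r\}\cup\{|z|\ge1/r\}\cup\{|\arg z|\le\omega\}.
\end{align*}
Thus $\Omega$ is a domain and $\Omega_0$ is a compact subset containing $0$
and $\infty$. Constants in this section may depend on $r$, $\omega$ and $B$.

A \emph{chain} on an interval $I$, with \emph{error} $\tau$, consists of
numbers $\gamma_k$, $\beta_k$ of modulus at most $B$ and functions $\Phi_k$
holomorphic in $\Omega$ with $(1+|z|)|\Phi_k|\le B$, such that for all
integers $k\in I$,
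\begin{equation}\label{E:chain}
\Phi_k=\gamma_k+z(1-\beta_k\Phi_k)\Phi_{k+1}+E_k,
\qquad |E_k|\le\tau\text{ in }\Omega.
\end{equation}
The indices of a chain may be shifted. A chain may also be \emph{reflected}:
direct substitution shows that
\[
\tilde\gamma_k=\gamma_{-k},\qquad\tilde\beta_k=\beta_{-k},\qquad
\tilde\Phi_k(z)=-z^{-1}\Phi_{1-k}(1/z)
\]
is a chain on $-I$ with the same error.

\begin{lemma}\label{L:small}
There is $\kappa\in(0,1)$ such that the following holds for all sufficiently
large integers $L$. If a chain on $[-L,2L]$ has error $e^{-L}$, and
$|\gamma_k|\le e^{-L}$ for $0\le k\le L$, then
\[
|\Phi_0|\le e^{-\kappa L}\text{ on }\Omega_0,\qquad
|\gamma_k|\le e^{-\kappa L}\text{ for }-\kappa L\le k\le0.
\]
\end{lemma}

\begin{proof}
Let $A_k=\sup_{\Omega_0}(1+|z|)|\Phi_k|$. On a fixed small disc about $0$ we
have $|z(1-\beta_k\Phi_k)|\le1/e$. Iterating \eqref{E:chain} gives
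$|\Phi_0|\le(4+B)e^{-L}$ on this disc. The two-constants theorem, applied to
$\Phi_0$ and $z\Phi_0$, then gives $A_0\le Ce^{-\kappa_0L}$ with a fixed
$\kappa_0\in(0,1]$.

Since $\Phi_k(\infty)=0$, letting $z\to\infty$ in \eqref{E:chain} gives
\[
|\gamma_k|\le A_{k+1}+e^{-L}.
\]
Hence $|\Phi_k|\le C(A_{k+1}+e^{-L})$ on $\Omega_0$, again by \eqref{E:chain}.
By the maximum principle in $|z|\ge1/r$, we have
$|z\Phi_k|\le r^{-1}\sup_{\Omega_0}|\Phi_k|$ on $\Omega_0$. So for a constant
$C_1>1$,
\[
A_k+e^{-L}\le C_1(A_{k+1}+e^{-L}).
\]
It follows that $|\gamma_k|\le CC_1^{\kappa L}e^{-\kappa_0L}$ for
$-\kappa L\le k<0$. Any $\kappa>0$ with $\kappa(1+\log C_1)<\kappa_0$ has the
required properties.
\end{proof}

The next lemma says that if a small coefficient is nearly the largest in its
neighbourhood, after multiplication by a geometric progression, then many of
its neighbours are nonzero.

\begin{lemma}\label{L:peak}
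For every $S\ge1$ there are $\epsilon\in(0,1/8]$ and $K\ge1$ such that the
following holds for all sufficiently large $H$ and all $s\in[-S,S]$. Suppose
that a chain on $[-KH,KH]$ has error $e^{-K^2H}$ and that
\begin{equation}\label{E:peak}
|\gamma_0|\ge e^{-H},\qquad
|\gamma_k|\le e^{-(1-\epsilon)H+sk}\quad\text{for }|k|\le KH.
\end{equation}
Then at least $\epsilon H$ of these $\gamma_k$ are nonzero.
\end{lemma}

\begin{proof}
By reflection we may assume that $s\ge0$. We first fix the constants. With
$\kappa$ as in Lemma \ref{L:small}, put
\[
c=\frac{\kappa}{6S},\qquad\lambda=\frac{1+\cos^2(\omega/8)}2,\qquad
K_1=\frac{2}{\log(1/\lambda)}.
\]
Choose $\eta\in(0,1]$ so small that
\begin{equation}\label{E:eta}
\cos^2(\omega/8)+\sinh^2(\eta/2)\le\lambda,\qquad K_1\eta\le c.
\end{equation}
Let $C_0$ be the constant of Lemma \ref{L:turan} for the arc
$|\arg z|\le\omega/4$, and put
\[
\epsilon=\min\left\{\frac{c\eta}{8},\frac{c\eta}{4\log C_0}\right\}.
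\]
Let $\kappa'$ be the exponent in the two-constants theorem for the domain
$\{|\xi|>1,\ |\arg\xi|<\omega\}$, a closed disc in the part of it where
$|\xi|\ge e^{S+1}$, and the compact set
$\{|\xi|=e^\eta,\ |\arg\xi|\le\omega/2\}$. Finally put
\[
K=\frac2{\kappa'}+\frac2\eta+S+3,\qquad
M=\left\lceil\frac{2H}{\kappa'}\right\rceil,\qquad
N=\left\lfloor\frac{(1-2\epsilon)H}{s+\eta/2}\right\rfloor.
\]
For large $H$ we have $H/(3S)\le N\le2H/\eta$, so that
\begin{equation}\label{E:N}
\eta N/2\ge c\eta H.
\end{equation}
Below, $C$ denotes constants independent of $H$, of $s$ and of the chain.

Since $sN\le(1-2\epsilon)H$, \eqref{E:peak} gives
\begin{align*}
|\gamma_k|&\le e^{-H/4}&&\text{for }-M\le k\le N/2+H/(4S),\\
|\gamma_k|&\le e^{-\epsilon H/2}&&\text{for }-M\le k\le N+\epsilon H/(2S).
\end{align*}
Apply Lemma \ref{L:small} to shifts of the chain, first with
$L=\lfloor H/(4S)\rfloor$ and then with $L=\lfloor\epsilon H/(2S)\rfloor$. On
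$\Omega_0$ this gives $|\Phi_k|\le e^{-\kappa H/(5S)}$ for $-M\le k\le N/2$,
and $|\Phi_k|\le e^{-\kappa\epsilon H/(3S)}$ for $-M\le k\le N$. Define $\pi_k$
for $-M\le k\le N$ by
\[
\pi_0=1,\qquad\pi_{k+1}=(1-\beta_k\Phi_k)\pi_k.
\]
Each $\pi_k$ is a product of $O(H)$ factors exponentially close to $1$. Hence
on $\Omega_0$,
\begin{equation}\label{E:pi}
|\pi_k|\le2\quad(-M\le k\le N),\qquad
|\pi_k-1|\le e^{-cH}\quad(-M\le k\le N/2).
\end{equation}
Equation \eqref{E:chain} now takes the telescoping form
\begin{equation}\label{E:tele}
z^k\pi_k\Phi_k-z^{k+1}\pi_{k+1}\Phi_{k+1}=(\gamma_k+E_k)z^k\pi_k.
\end{equation}

Put
\[
P_+(z)=\sum_{0\le k<N}\gamma_kz^k,\qquad
P_-(z)=\sum_{-M\le k<0}\gamma_kz^k,\qquad
D=He^{-(1-2\epsilon+c\eta)H}.
\]
We claim that, for $|\arg z|\le\omega/2$,
\begin{align}
|\Phi_0-P_+|&\le CD\qquad\text{if }|z|=e^{-s-\eta},\label{E:in}\\
|\Phi_0+P_-|&\le CD\qquad\text{if }|z|=e^{-s+\eta}.\label{E:out}
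\end{align}

To prove \eqref{E:in}, sum \eqref{E:tele} over $0\le k<N$ to get
\[
\Phi_0-P_+=\sum_{0\le k<N}\gamma_kz^k(\pi_k-1)
+\sum_{0\le k<N}E_kz^k\pi_k+z^N\pi_N\Phi_N.
\]
Here $|\gamma_kz^k|\le e^{-(1-\epsilon)H-\eta k}$. Each term of the first sum
is therefore at most $3e^{-(1-\epsilon+c\eta)H}$ in modulus, by \eqref{E:pi}
if $k\le N/2$, and by \eqref{E:pi} and \eqref{E:N} if $k>N/2$. The second sum
is at most $2Ne^{-K^2H}$. For the last term,
\[
|z|^N=e^{-(s+\eta/2)N-\eta N/2}\le Ce^{-(1-2\epsilon+c\eta)H}.
\]
This gives \eqref{E:in}.

To prove \eqref{E:out}, let $W=z^{-M}\pi_{-M}\Phi_{-M}$. Summing
\eqref{E:tele} over $-M\le k<0$ gives
\begin{equation}\label{E:W}
W=\Phi_0+\sum_{-M\le k<0}(\gamma_k+E_k)z^k\pi_k.
\end{equation}
In the domain $|z|>e^{-s}$, $|\arg z|<\omega$ we have, for these $k$,
\begin{equation}\label{E:terms}
|\gamma_kz^k|\le e^{-(1-\epsilon)H},\qquad
|E_kz^k|\le e^{SKH-K^2H}\le e^{-3H}.
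\end{equation}
So $W$ is holomorphic and $|W|\le2B$ in this domain. Where also $|z|\ge e$,
the definition of $W$ gives $|W|\le2Be^{-M}$. By the two-constants theorem in
the variable $\xi=e^sz$,
\[
|W|\le2Be^{-\kappa'M}\le2Be^{-2H}
\]
on the arc in \eqref{E:out}. Now \eqref{E:out} follows from \eqref{E:W},
\eqref{E:terms} and \eqref{E:pi}.

Next let $\ell=\lceil K_1H\rceil$, and define
\[
X(\xi)=\left(\frac{2+\xi+\xi^{-1}}4\right)^{\ell}=\sum_k\chi_k\xi^k,\qquad
Y(z)=\sum_{-M\le k<N}\chi_k\gamma_kz^k.
\]
Then $\chi_0=\binom{2\ell}{\ell}4^{-\ell}\ge1/(2\ell+1)$, and
\begin{multline}\label{E:Y}
2\pi i\,Y(z)=\int_{|w|=e^{-s-\eta}}P_+(w)X(z/w)\frac{dw}w\\
+\int_{|w|=e^{-s+\eta}}P_-(w)X(z/w)\frac{dw}w.
\end{multline}
Take $|z|=e^{-s}$ and $|\arg z|\le\omega/4$. Note that
\[
|X(e^{u+iv})|=\bigl(\cos^2(v/2)+\sinh^2(u/2)\bigr)^\ell.
\]
So for $w$ in the closed annulus between the two circles, \eqref{E:eta} gives
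\begin{align*}
|X(z/w)|&\le e^{\ell\eta^2/4}\le Ce^{c\eta H/4}&&\text{always},\\
|X(z/w)|&\le\lambda^\ell\le e^{-2H}&&\text{if }\omega/2\le|\arg w|\le\pi.
\end{align*}
Since $|P_\pm|\le1$ on their respective circles, the parts of \eqref{E:Y} with
$|\arg w|\ge\omega/2$ contribute at most $Ce^{-2H}$. On the two remaining arcs
replace $P_+$ by $\Phi_0$ and $P_-$ by $-\Phi_0$. By \eqref{E:in} and
\eqref{E:out}, the error in doing so is at most $CDe^{c\eta H/4}$. By Cauchy's
theorem, the sum of the resulting integrals equals an integral of
$\Phi_0(w)X(z/w)/w$ over the two radial segments $\arg w=\pm\omega/2$, and
this is at most $Ce^{-2H}$. As $2\epsilon\le c\eta/4$, we conclude that
\[
|Y(z)|\le CHe^{-(1+c\eta/2)H}.
\]

Let $\nu$ be the number of nonzero terms of $Y$. Lemma \ref{L:turan}, applied
to the constant term of $Y(e^{-s}\xi)$, gives
\[
\frac{e^{-H}}{2\ell+1}\le\chi_0|\gamma_0|\le C_0^{\nu}\,CHe^{-(1+c\eta/2)H}.
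\]
Hence $\nu\ge c\eta H/(4\log C_0)\ge\epsilon H$ for large $H$.
\end{proof}

\emph{Proof of Proposition \ref{P:1}:}
Replacing $y_n(z)$, $\gamma_n$ and $\beta_n$ by $\zeta^ny_n(\zeta z)$,
$\zeta^n\gamma_n$ and $\zeta^{-n}\beta_n$, we may assume that $\zeta=1$. Define
$\Omega$ using $2r=1/\rho_3$ and $2\omega=\theta/4$.

We first join the two solutions into a chain. Let $\rho=(\rho_1+\rho_2)/2$, let
$\sigma$ be the arc $|w|=\rho$, $|\arg w|\le\theta/2$, taken counterclockwise,
and let
\[
c_n(z)=\frac1{2\pi i}\int_\sigma\frac{f_n(w)-p_n(w)}{w-z}\,dw.
\]
In $\Omega$, put $\Phi_n=f_n-c_n$ for $|z|<\rho$ and $\Phi_n=p_n-c_n$ for
$|z|>\rho$. The jump of $c_n$ across $\sigma$ is $f_n-p_n$, so $\Phi_n$ extends
holomorphically to $\Omega$. Keeping its endpoints fixed, we may push $\sigma$
within $U_+\cap U_-$, outwards when $|z|<\rho$ and inwards when $|z|>\rho$.
This shows that $(1+|z|)|c_n(z)|\le Cq^n$ in $\Omega$. Consequently, for a
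suitable $B$, the $\Phi_n$ form a chain in which $|E_n|\le Cq^n$.

Let $\kappa$ be as in Lemma \ref{L:small}, and let $\epsilon$ and $K$ be as in
Lemma \ref{L:peak} with $S=8/\kappa$. Suppose that \eqref{E:gaps} holds. Put
\[
\Lambda=\{k:\gamma_k\ne0\},\qquad
h_k=\log(B/|\gamma_k|)\ge0\quad(k\in\Lambda).
\]

We next choose a centre and a scale. Let
$\Lambda_j=\{k\in\Lambda:|k-n_j|\le\delta n_j\}$, and write
$\#\Lambda_j=d_j^2n_j$, so that $0<d_j\to0$ for large $j$. By the
Hardy--Littlewood maximal inequality, at most $3d_jn_j$ integers are centres of
intervals of integers in which $\Lambda_j$ has density greater than $d_j$. So
there is an integer $m_j$ with $|m_j-n_j|\le3d_jn_j$ such that
\begin{equation}\label{E:max}
\#\{k\in\Lambda_j:|k-m_j|\le L\}\le d_j(2L+1)\qquad\text{for all }L\ge0.
\end{equation}
Let
\[
L_j=\min_{k\in\Lambda}\max\{|k-m_j|,h_k\}.
\]
Taking $k=n_j$ shows that $L_j=o(n_j)$. The minimizing $k$ therefore lies in
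$\Lambda_j$, and \eqref{E:max} gives $1\le d_j(2L_j+1)$. Hence $L_j\to\infty$.
For every fixed $T$ we now have the following two facts.
\begin{enumerate}
\item[(i)] The interval $|k-m_j|\le TL_j$ contains $o(L_j)$ points of
$\Lambda$.
\item[(ii)] For large $j$, the chain has error $e^{-TL_j}$ on this interval.
\end{enumerate}

Consider the closed sets
\[
\Gamma_j=\left\{\left(\frac{k-m_j}{L_j},\frac{h_k}{L_j}\right):
k\in\Lambda\right\}\subset\mathbb R\times[0,\infty).
\]
After passing to a subsequence, they converge in the sense of Kuratowski to a
closed set $\Gamma$. That is, every point of $\Gamma$ is a limit of points of
$\Gamma_j$, and every compact set disjoint from $\Gamma$ is disjoint from
$\Gamma_j$ for large $j$. By the choice of $L_j$, the minimum of
$\max\{|t|,h\}$ over $(t,h)\in\Gamma$ is $1$.

Call $(t_0,h_0)\in\Gamma$ a \emph{peak} if $h_0>0$ and there is $s\in[-S,S]$
such that
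\begin{equation}\label{E:gpeak}
h\ge(1-\epsilon/2)h_0+s(t-t_0)\quad
\text{for all }(t,h)\in\Gamma\text{ with }|t-t_0|\le Kh_0.
\end{equation}
(From here on $h_0$ denotes a coordinate of a point of $\Gamma$.) There are no
peaks. Indeed, given one, choose $k_j\in\Lambda$ whose points in $\Gamma_j$
tend to it, and put $H=h_{k_j}$. Then $H/L_j\to h_0$ and
$|\gamma_{k_j}|\ge e^{-H}$. For large $j$,
\[
|\gamma_{k_j+k}|\le e^{-(1-\epsilon)H-sk}\qquad\text{for }|k|\le KH,
\]
since otherwise the offending points of $\Gamma_j$ would accumulate at a point
violating \eqref{E:gpeak}. By (ii) and Lemma \ref{L:peak}, at least
$\epsilon H$ of these coefficients are nonzero, contrary to (i). We will obtain
a contradiction by finding a peak.

The function $h+\epsilon|t|/(2K)$ attains its minimum on $\Gamma$, and any
point where it does so satisfies \eqref{E:gpeak} with $s=0$. As this point is
not a peak, it lies on the axis $h=0$. Let $(t_*,0)$ be a point of $\Gamma$ on
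the axis with $|t_*|$ least, so that $|t_*|\ge1$. Reflecting the chains about
$m_j$ if necessary, we may assume that $t_*\le-1$. Then
\begin{equation}\label{E:pos}
h>0\quad\text{for all }(t,h)\in\Gamma\text{ with }t_*<t\le t_*+1.
\end{equation}

We claim that for every $x>0$ the set $\Gamma$ meets the rectangle
\[
\kappa x/4\le t-t_*\le2x,\qquad0\le h\le2x.
\]
If not, then $\Gamma_j$ misses the rectangle for large $j$. Let
\[
L=\lfloor xL_j\rfloor,\qquad n=m_j+\lceil(t_*+\kappa x/2)L_j\rceil.
\]
Then $|\gamma_k|\le Be^{-2xL_j}\le e^{-L}$ for $n\le k\le n+L$. By (ii) and
Lemma \ref{L:small}, $|\gamma_k|\le e^{-\kappa L}$ for $n-\kappa L\le k\le n$.
Thus $\Gamma_j$ misses a fixed neighbourhood of $(t_*,0)$, which is impossible.
This proves the claim, and it follows that
\[
s_*:=\liminf_{\substack{(t,h)\in\Gamma\\ t\downarrow t_*}}\frac{h}{t-t_*}
\le\frac8\kappa=S.
\]

Suppose first that $s_*>0$, and put $s=(1-\epsilon/4)s_*$. There is $x>0$ such
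that $h\ge s(t-t_*)$ for all $(t,h)\in\Gamma$ with $t\le t_*+x$. (For
$t\le t_*$ this holds because $h\ge0$.) There are points $(t_0,h_0)\in\Gamma$
with $t_0\downarrow t_*$ and $h_0/(t_0-t_*)\to s_*$. One of them satisfies
\[
h_0>0,\qquad t_0+Kh_0\le t_*+x,\qquad s(t_0-t_*)\ge(1-\epsilon/2)h_0,
\]
and this point is a peak.

Suppose finally that $s_*=0$. For small $s>0$, let $(t_0,h_0)$ minimize
$h-s(t-t_*)$ on the part of $\Gamma$ where $t_*\le t\le t_*+1$. The minimum is
negative. So $t_0>t_*$, and $0<h_0<s$ by \eqref{E:pos}. Also by \eqref{E:pos},
$h$ has a positive lower bound on the part of $\Gamma$ where
$t_*+1/2\le t\le t_*+1$. Hence, if $s$ is small enough, $t_0<t_*+1/2$ and
$Kh_0<1/2$. Since $h-s(t-t_*)$ is positive for $t<t_*$, we have
\[
h\ge h_0+s(t-t_0)\quad\text{for all }(t,h)\in\Gamma\text{ with }t\le t_*+1.
\]
So $(t_0,h_0)$ is a peak in this case too, and the proof is complete.
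\done

\section{Natural Boundaries}

Note that a sequence with Fabry gaps contains arbitrarily long runs of zeros.

\medskip
\emph{Proof of Theorem \ref{T:1}:}
Suppose that $f$ continues meromorphically to a neighbourhood of a closed arc
$I$ of length $|I|>0$. Since $|f|<1$ in $\D$, there are no poles on $I$, and
$|f|\le1$ there.

We first show that $|f|$ is not identically $1$ on $I$. If it were, then by
\eqref{E:schur} every $f_n$ would be holomorphic and of modulus $1$ on $I$. By
the Cauchy--Riemann equations, $\arg f_n$ would be nondecreasing along $I$. Let
$G(z,w)$ be the value of $f_0$ obtained from the first $n$ relations
\eqref{E:schur} when $f_n$ is replaced by $w$. It is an automorphism of $\D$ in
$w$ when $|z|=1$, and a finite Blaschke product in $z$ when $|w|=1$. So a
continuous argument of $G(e^{it},e^{iu})$ is nondecreasing in $t$ and in $u$,
and grows by $2\pi$ when $u$ does. Hence the increase of $\arg f$ along $I$ is
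at least that of $\arg f_n$, less $2\pi$. If
$\alpha_n=\dots=\alpha_{n+L-1}=0$, then $f_n=z^Lf_{n+L}$, and so the increase
of $\arg f$ is at least $L|I|-2\pi$. This is impossible for large $L$.

There is therefore a point $\zeta\in I$, and a small closed disc $U$ about it,
on which $f$ is holomorphic and $|f|<1$. For $|z|\ge1$ the map
\[
S_n(w)=\frac{w-\alpha_n}{z(1-\bar\alpha_nw)}
\]
is an automorphism of $\D$ followed by division by $z$. It sends $\D$ into the
disc of radius $1/|z|$, and it multiplies hyperbolic distances in $\D$ by at
most $1/|z|$. Since $f_{n+1}=S_n(f_n)$, it follows by induction that every
$f_n$ is holomorphic in $\D\cup U$, with $|f_n|<1$ there.

For $|z|>1$ put $p_0=0$ and $p_{n+1}=S_n(p_n)$. These functions are
holomorphic and $|zp_n|\le1$. By the contraction of hyperbolic distances,
\[
|f_n(z)-p_n(z)|\le C|z|^{-n}\qquad(z\in U,\ |z|>1).
\]
Both sequences satisfy \eqref{E:ric} with $\gamma_n=\alpha_n$ and
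$\beta_n=\bar\alpha_n$. If $\theta$ is small and $\rho_2$ is close to $1$, then
Proposition \ref{P:1} applies and shows that $\{\alpha_n\}$ does not have Fabry
gaps, a contradiction.
\done

\emph{Proof of Corollaries \ref{C:ex} and \ref{C:char}:}
If $\mu$ is analytic on an arc, then the function \eqref{E:cara} continues
across that arc by the reflection principle, and so $f$ continues
meromorphically.

The primes have density zero, so the parameters in Corollary \ref{C:ex} have
Fabry gaps. By Theorem \ref{T:1}, $\mu$ is analytic on no arc. The other
assertions follow from Baxter's theorem \cite[Section 5.2]{Sim}: if
$\sum n^k|\alpha_n|<\infty$ for every $k$, then $\mu$ is absolutely continuous
with a positive $C^\infty$ weight.

For Corollary \ref{C:char} we use the theorem of Nevai and Totik (\cite{NT},
\cite[Section 7.1]{Sim}): $\mu$ is analytic with positive weight on the whole
circle if and only if $\limsup|\alpha_n|^{1/n}<1$. If $\Lambda$ has density
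zero and $\mu$ is analytic on an arc, then this inequality holds by Theorem
\ref{T:1}. If $\Lambda$ does not have density zero, then the measure given by
Theorem \ref{T:2} is analytic near $1$, by \eqref{E:cara}, and the inequality
fails for it.
\done

\emph{Proof of Theorem \ref{T:3}:}
Suppose that $m$ can be continued. It is then holomorphic on some open
interval $I\subset(-2,2)$, on which the spectral measure of $J$ is
$\pi^{-1}\im m(x)\,dx$. Plane waves cut off to long runs with $a_n=1$ and
$b_n=0$ are approximate eigenvectors of $J$, so the spectrum contains $[-2,2]$.
Hence $\im m(x_0)>0$ for some $x_0\in I$. Let $U$ be a closed disc about $x_0$
on which $m$ is holomorphic and $\im m>0$.

Let $m_n$ be the Weyl function of $J$ with its first $n$ rows and columns
removed, and let $w_n=-1/m_n$. Then
\begin{equation}\label{E:w}
w_n=x-b_{n+1}+a_{n+1}^2m_{n+1},\qquad
w_{n+1}=\frac{a_{n+1}^2}{x-b_{n+1}-w_n}.
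\end{equation}
For $\im x>0$ we have $\im w_n>0$ and $|m_n|\le1/\im x$. For $\im x\le0$, the
second relation in \eqref{E:w} maps the upper half-plane into itself. So by
induction every $w_n$ continues holomorphically to $U$, with $\im w_n>0$. By
the first relation, the $w_n$ are uniformly bounded at any fixed point of the
upper half-plane. Schwarz's lemma now shows that they are uniformly bounded on
a smaller disc about $x_0$, which we again call $U$.

Put $x=z+1/z$. For $\im z<0$, the regions $|z|<1$ and $|z|>1$ correspond to
$\im x>0$ and $\im x<0$ respectively. Let $\zeta$ be the point of the lower
unit semicircle corresponding to $x_0$. In Proposition \ref{P:1}, take $\theta$
small, $\rho_2$ close to $1$, and $\rho_3$ large. Define
\begin{equation}\label{E:fw}
f_{2n}=\frac1z-w_n,\qquad f_{2n+1}=\frac{f_{2n}-b_{n+1}}z.
\end{equation}
By \eqref{E:w}, $(1+f_{2n+1})(1-zf_{2n+2})=a_{n+1}^2$. So $\{f_n\}$ satisfies
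\eqref{E:ric} with
\[
\gamma_{2n}=b_{n+1},\quad\beta_{2n}=0,\qquad
\gamma_{2n+1}=a_{n+1}^2-1,\quad\beta_{2n+1}=-1.
\]
The sequence $\{\gamma_n\}$ has Fabry gaps. We also have
\[
f_{2n}=b_{n+1}-z-a_{n+1}^2m_{n+1},\qquad f_{2n+1}=-1-a_{n+1}^2m_{n+1}/z.
\]
Near $z=0$ we have $|m_n|\le1/(|x|-\|J\|)\le C|z|$. Together with the bounds
above, this shows that the $f_n$ are holomorphic and uniformly bounded in
$U_+$.

Let $\tilde w_n$ satisfy the second relation in \eqref{E:w} with
$\tilde w_0=1/z$, and define $p_n$ from $\tilde w_n$ as in \eqref{E:fw}. Then
$\{p_n\}$ also satisfies \eqref{E:ric}. For $|z|>\rho_3$, induction gives
$|\tilde w_n|\le C/|z|\le1$. For $z\in\Sigma$ with $|z|>\rho_1$, it gives
$\im\tilde w_n>0$ and
\[
|\tilde w_{n+1}|\le a_{n+1}^2/|\im x|\le C/|z|.
\]
So the $p_n$ are holomorphic in $U_-$, and $zp_n$ is uniformly bounded there.

In $U_+\cap U_-$, the number $y=-\im x$ is at least some $y_0>0$, and
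$\im w_n$ and $\im\tilde w_n$ are at most some $C_2$. Let
\[
D_n=\frac{|w_n-\tilde w_n|}{\sqrt{\im w_n\,\im\tilde w_n}}.
\]
The second relation in \eqref{E:w} is translation by $iy$ followed by an
automorphism of the upper half-plane. The translation multiplies $D_n$ by at
most $C_2/(C_2+y_0)$, and the automorphism preserves it. Since $D_0$ is
bounded, $w_n-\tilde w_n$ tends to zero exponentially, uniformly in
$U_+\cap U_-$. The same then holds for $f_n-p_n$, and this contradicts
Proposition \ref{P:1}.
\done

\section{Continuation for Sets of Positive Upper Density}

As in the linear case \cite{Erd}, the parameters are chosen in blocks, each
solving a system with more unknowns than equations. Here the equations are
nonlinear, and the Borsuk--Ulam theorem takes the place of linear algebra.

\medskip
\emph{Proof of Theorem \ref{T:2}:}
Let $d>0$ be less than the upper density of $\Lambda$. Choose $r\in(0,1/2)$
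with $r^d\le3^{-5}$, and let $\Delta=\{|z-1|\le r\}$. Given $n$, there are
arbitrarily large $N$ for which the number $\nu$ of points of
$\Lambda\cap[n,N)$ is at least $dN+1$. Consider blocks
$\alpha_n,\dots,\alpha_{N-1}$ which vanish outside $\Lambda$ and satisfy
$\max|\alpha_k|=1/2$. They form a centrally symmetric topological sphere of
dimension $2\nu-1$. Write
\[
\begin{pmatrix}z&\alpha_n\\ \bar\alpha_nz&1\end{pmatrix}\cdots
\begin{pmatrix}z&\alpha_{N-1}\\ \bar\alpha_{N-1}z&1\end{pmatrix}
=\begin{pmatrix}U&P\\ V&Q\end{pmatrix}.
\]
By \eqref{E:schur}, $u=P/Q$ is the function with parameters
$\alpha_n,\dots,\alpha_{N-1},0,0,\dots$.

Changing the sign of the block conjugates each factor by
$\operatorname{diag}(1,-1)$, and so changes the sign of $P$. Thus
$(P(1),P'(1),\dots,P^{(\nu-2)}(1))$ is an odd continuous map from the sphere to
$\mathbb R^{2\nu-2}$. By the Borsuk--Ulam theorem, there is a block for which
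$P$ vanishes at $1$ to order at least $\nu-1\ge dN$.

For $|z-1|\le1$, each factor has absolute row sums at most $3$. So $U$, $V$,
$P$ and $Q$ are bounded by $3^N$ there. On $\Delta$, Schwarz's lemma gives
\[
|P|\le3^Nr^{dN}\le3^{-4N},
\]
while
\[
|UQ-PV|=\prod_{k=n}^{N-1}|z|(1-|\alpha_k|^2)\ge3^{-N}.
\]
Hence $|Q|\ge3^{-2N}/2$ on $\Delta$. It follows that $u$ has no poles on
$\Delta$, that $u(1)=0$, and that $|u|\le2\cdot3^{-2N}$ on $\Delta$.

We now append such blocks one after another, starting from $g_0=0$. Suppose
that $\alpha_0,\dots,\alpha_{n-1}$ have been chosen, and that the rational
function $g_j$ with parameters $\alpha_0,\dots,\alpha_{n-1},0,0,\dots$ has no
poles on $\Delta$ and vanishes at $1$. Appending a block gives
\[
g_{j+1}=\frac{U_1u+P_1}{V_1u+Q_1},
\]
where $U_1$, $P_1$, $V_1$, $Q_1$ are the entries of the matrix product for
$\alpha_0,\dots,\alpha_{n-1}$, and $P_1/Q_1=g_j$. The determinant of this
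product has no zeros on $\Delta$, so $P_1$ and $Q_1$ have no common zero there.
As $g_j$ has no poles on $\Delta$, $Q_1$ has no zeros on $\Delta$. So if $N$ is
large enough, $g_{j+1}$ has no poles on $\Delta$, vanishes at $1$, and
satisfies $|g_{j+1}-g_j|\le2^{-j}$ on $\Delta$.

The $g_j$ converge uniformly on $\Delta$. In $\D$ they converge to the function
$f$ given by the whole sequence of parameters, since they are bounded and agree
with $f$ to increasing order at $0$. Thus $f$ has the required continuation.
Each block has maximum modulus $1/2$, so $\limsup|\alpha_n|=1/2$.
\done

\section{Concluding Remarks}

P\'olya's refinement of Fabry's theorem says that if the nonzero coefficients
have maximal density $d$, then every closed arc of angle $2\pi d$ on the circle
of convergence contains a singular point. We do not know whether this has an
analogue for Schur parameters. We have also not proved a version of Theorem
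\ref{T:2} for Jacobi matrices, where the equations for a block are no longer
odd.

In both applications, the hypotheses of Proposition \ref{P:1} were verified by
means of a disc or half-plane preserved by the continued fraction. There is no
such region for a general fraction $K(a_nz^{d_n}/1)$ with complex coefficients,
and the results of this paper do not settle Leighton's conjecture.

\end{document}
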